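\documentclass{elsart}

\usepackage{amsmath,amssymb}

\def\LA{\left\langle}
\def\RA{\right\rangle}
\def\LP{\left(}
\def\RP{\right)}

\begin{document}

\begin{frontmatter}

\title{Gamma versus exact distributions in money dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equilibrium of the closed economy with a uniform saving propensity $0<\lambda<1$, in the limit of infinitely many agents. The Gamma law proposed for it is known to be only approximate, and the closed form of the true density has been an open question. We prove that the density satisfies no algebraic differential equation, so that it has no closed form in elementary or hypergeometric functions. We give it instead as a uniformly convergent series whose first term is the Gamma law, and show that this term bounds the equilibrium from one side, with a sharp error constant. Both tails are found up to a factor tending to one. The poor end is of log-normal type. At the rich end the exponential decay rate diverges as $(1-\lambda)^{-\log^* x}$, where $\log^*$ is the iterated logarithm.
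\end{abstract}

\begin{keyword}
Econophysics \sep money dynamics \sep Gamma distribution \sep differential transcendence
\PACS 89.65.Gh \sep 87.23.Ge \sep 02.50.-r
\end{keyword}
\end{frontmatter}

\section{Introduction}

Since the work of Pareto \cite{Pareto}, income distributions have been characterized largely by their tails. Models of closed economy ask how such features follow from the rule of a single transaction. Random sharing of money leads to the Gibbs distribution \cite{DY}, while saving a fraction $\lambda$ before each trade leads to a curve with a nonzero mode \cite{CC}. Patriarca, Chakraborti and Kaski \cite{PCK} fitted this curve by a Gamma law and asked for a rigorous derivation.

Repetowicz, Hutzler and Richmond \cite{RHR} found that the fit has the correct first three moments but not the fourth. Lallouache, Jedidi and Chakraborti \cite{LJC} confirmed this. Assuming unimodality, they also obtained an upper bound $O(x^\alpha e^{-\beta\ln^2x})$ at small money $x$, with unspecified constants, and they left the closed form of the solution as an open question. Existence and stability of the equilibrium are known \cite{Rosler,MT}. A general theorem of Alsmeyer and Dyszewski \cite{AD} implies that all its exponential moments are finite, but the hypotheses of their theorem on decay rates fail for this model.

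In this paper we answer the question of Ref.~\cite{LJC} in the negative, for every $0<\lambda<1$. We also obtain a convergent series for the density, a sharp error bound for the Gamma law, and the asymptotic form of both tails. The results are stated in Sec.~\ref{solution} and proved in the sections that follow.

\section{Model}
\label{model}

Fix $0<\lambda<1$ and put $a=1-\lambda$. At each step two of $N$ agents are drawn at random, and their money changes according to
\begin{equation}
m_i'=\lambda m_i+\epsilon a(m_i+m_j),\qquad m_j'=\lambda m_j+(1-\epsilon)a(m_i+m_j),
\end{equation}
with $\epsilon$ uniform in $(0,1)$. As in Refs.~\cite{RHR,LJC,MT}, we consider the limit $N\to\infty$. The equilibrium money $X\ge0$, in units of the average, then obeys
\begin{equation}
X\stackrel{d}{=}TX_1+a\epsilon X_2,\qquad T=\lambda+a\epsilon,\qquad \LA X\RA=1,
\label{fixed}
\end{equation}
where $X_1,X_2$ are copies of $X$ and $X_1,X_2,\epsilon$ are independent.

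We use two known facts. First, $\LA T^2+a^2\epsilon^2\RA=(2-\lambda+2\lambda^2)/3<1$. The right side of Eq.~(\ref{fixed}) therefore defines a contraction $\mathcal T$, in the quadratic Wasserstein distance, on laws of unit mean and finite variance. Its iterates converge to its unique fixed point $X$ \cite{Rosler,MT}.

Second, consider the centered, square integrable solution of $W\stackrel{d}{=}T_1W_1+T_2W_2+C$. It has all exponential moments if $C$ is bounded and centered, $0\le T_2\le T_1<1$, $T_2$ is bounded away from $1$, and $\LA T_1^2+T_2^2\RA<1$ (Ref.~\cite{AD}, Sec.~3). This applies to $W=X-1$, with $C=a(2\epsilon-1)$. Hence $M(z)=\LA e^{zX}\RA$ is entire, and
\begin{equation}
M(z)=\int_0^1M(Tz)\,M(a\epsilon z)\,d\epsilon .
\label{master}
\end{equation}
The moments $\mu_k=\LA X^k\RA$ are rational in $\lambda$. They follow from $\mu_0=\mu_1=1$ and the recursion \cite{RHR,LJC}
\begin{equation}
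\LA1-T^k-a^k\epsilon^k\RA\mu_k=\sum_{j=1}^{k-1}\binom kj\LA T^j(a\epsilon)^{k-j}\RA\mu_j\mu_{k-j}.
\label{moments}
\end{equation}
We denote by $f$ and $F$ the density and the cumulative function of $X$, and by $Y$ a variable with the Gamma density of Ref.~\cite{PCK},
\begin{equation}
P(x)=\frac{n^n}{\Gamma(n)}\,x^{n-1}e^{-nx},\qquad n=1+\frac{3\lambda}{1-\lambda}.
\end{equation}
Below, $u\sim v$ means $u/v\to1$, and $u\asymp v$ means that $u/v$ stays between two positive constants. Unspecified constants $c,C$ may depend on $\lambda$.

\section{Solution}
\label{solution}

The following five statements hold for every $0<\lambda<1$.

\emph{(A) Gamma bound.} If $h\in C^4[0,\infty)$ has $h''''\ge0$, then $\LA h(X)\RA\le\LA h(Y)\RA$. Moreover,
\begin{equation}
\sup_{|h''''|\le1}\big|\LA h(X)\RA-\LA h(Y)\RA\big|=\frac{(n-1)(n+1)(n+8)}{8n^3(10n^3+30n^2+45n-4)}\le\frac3{1024}.
\label{error}
\end{equation}
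This fraction appears in Ref.~\cite{RHR} as a Taylor coefficient. What is new is that it controls all test functions.

\emph{(B) Series.} Let $\mathcal L_k$ be the Laguerre polynomial $L_k^{(n-1)}$. Then
\begin{equation}
f(x)=P(x)\Big[1+\sum_{k\ge4}c_k\mathcal L_k(nx)\Big],\quad
c_k=\sum_{j=0}^k(-1)^j\binom kj\frac{n^j\,\Gamma(n)}{\Gamma(n+j)}\,\mu_j .
\label{series}
\end{equation}
The error after $k$ terms decreases faster than any power of $k$, both uniformly on $[0,\infty)$ and in $L^1$.

\emph{(C) Poor end.} The constant $K=\LA1/X\RA/a$ is finite. For small $x$, let $\kappa$ be the large root of $\kappa\lambda^\kappa=Kx$. There is a positive continuous function $Q$, of period one, such that
\begin{equation}
f(x)\sim\frac{Q(\kappa)}x\sqrt{\frac\kappa{2\pi}}\;e^\kappa\,\lambda^{\kappa(\kappa+1)/2},\qquad x\to0 .
\label{poor}
\end{equation}
In particular, $\ln f(x)\sim-\ln^2x/[2\ln(1/\lambda)]$.

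\emph{(D) Rich end.} Put $L=\ln M$ and let $s=s(x)$ solve $L'(s)=x$. Then
\begin{equation}
f(x)\sim\frac{M(s)\,e^{-sx}}{\sqrt{2\pi L''(s)}},\qquad x\to\infty .
\label{saddle}
\end{equation}
There is a positive, continuous, nondecreasing function $r$ on $[1,\infty)$ with
\begin{equation}
\ln f(x)=-x\,[\,r(x)+o(1)\,],\qquad r(e^x)=\frac{r(x)}{1-\lambda}.
\label{rich}
\end{equation}
Thus $-\ln f(x)\asymp x\,(1-\lambda)^{-\log^*x}$, where $\log^*x$ is the number of times the logarithm must be applied to $x$ to reach a value $\le1$.

\emph{(E) Absence of a closed form.} The density is real analytic on $(0,\infty)$. No nonzero polynomial $\Phi$ with complex coefficients satisfies
\begin{equation}
\Phi\big(x,f(x),f'(x),\dots,f^{(k)}(x)\big)=0
\label{ade}
\end{equation}
on any interval. The same is true of $M$, and so of the Laplace transform of $f$.

Analytic functions that satisfy an equation of type (\ref{ade}) form a class closed under arithmetic operations, composition, inversion, differentiation and integration \cite{Rubel}. The class contains the algebraic, exponential, logarithmic, Bessel, hypergeometric, elliptic and Painlev\'e functions, with arbitrary constant parameters. By (E), no finite expression built from them equals $f$, even piecewise.

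\section{Comparison}
\label{comparison}

To prove (A) we use the 4-convex order \cite{DLS}. Write $Z\preceq Z'$ if the first three moments agree and $\LA(Z-t)_+^3\RA\le\LA(Z'-t)_+^3\RA$ for all $t$. This relation is preserved by positive scaling, by adding an independent variable, and by mixing. It is therefore preserved by $\mathcal T$.

Put $\nu=n-1=3\lambda/a$. For two independent copies of $Y$ one has $Y_1=(Y_1+Y_2)(1+V)/2$, where $V$ is independent of the sum and has density $b(v)\propto(1-v^2)_+^\nu$. (This factorization was applied to exchange models in Ref.~\cite{BT}.) The variable $\mathcal TY$ has the same form, with $V$ replaced by
\[
\tilde V=\lambda V+a(2\epsilon-1).
\]
Both $V$ and $\tilde V$ are symmetric, and both have variance $a/[3(1+\lambda)]$. We show that $\tilde V\preceq V$ by counting the crossings of their densities $b$ and $\tilde b$, following the criterion of Ref.~\cite{KN}.

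We have $2a\lambda\,\tilde b'(v)=b((v+a)/\lambda)-b((v-a)/\lambda)$. For $0<v<1$ set $e^u=(1+v)/(1-v)$. Since $\lambda^2-(v\pm a)^2=(1-v^2)(\lambda-ae^{\pm u})$, the ratio $R=\tilde b'/b'$ is a positive multiple of
\begin{equation}
\frac{\Lambda(u)}{\sinh u},\qquad\Lambda(u)=\Psi(e^{-u})-\Psi(e^u),\qquad\Psi(w)=(1-3w/\nu)_+^\nu .
\end{equation}
We claim that $R$ is unimodal.

For $\nu\le3$, put $y=e^{-u}$. Then $R\propto y(1-3y/\nu)_+^\nu/(1-y^2)$. Where $R>0$,
\[
\frac d{dy}\,\frac{d\ln R}{d\ln y}=-\frac3{(1-3y/\nu)^2}+\frac{4y}{(1-y^2)^2}\le-\frac2{(1-y)^2}<0,
\]
which proves the claim in this case.

For $\nu>3$, put $\Theta=\Lambda''-\Lambda$ and $\beta=1+1/\nu$. Then $\Theta(0)=0$ and
\[
\Theta'(u)=27\,\frac{\nu-1}\nu\,[\xi(e^u)+\xi(e^{-u})],\qquad\xi(w)=w^2(\beta w-1)(1-3w/\nu)_+^{\nu-3}.
\]
This is positive for $1<w=e^u<\beta$. For $w>\beta$ we have $\xi(1/w)<0$ and
\[
\frac{\xi(w)}{|\xi(1/w)|}=\frac{\beta w-1}{w-\beta}\cdot w^5\LP\frac{(\nu-3w)_+}{\nu-3/w}\RP^{\nu-3}.
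\]
The first factor decreases. So does the second, while it is positive, because its logarithmic derivative in $u$ is
\[
5-(\nu-3)\LP\frac{3e^u}{\nu-3e^u}+\frac{3e^{-u}}{\nu-3e^{-u}}\RP\le5-6,
\]
by convexity of $3e^u/(\nu-3e^u)$. Hence $\Theta'$ changes sign at most once, from plus to minus. The same then holds for $\Theta$, and for $\sinh^2u\,(\Lambda/\sinh u)'=\int_0^u\Theta\sinh$. This proves the claim.

The even function $d=b-\tilde b$ satisfies $d'=|b'|(R-1)$ on $(0,1)$, and $d(1)=0$. By unimodality, the part of $[0,1)$ where $d<0$ is an interval. Also $d>0$ just below $1$, since $\tilde b=O((1-v)^{\nu+1})$. As $\int d=\int v^2d=0$, the interval has endpoints $0<v_1<v_2<1$. Thus $d(v)(v^2-v_1^2)(v^2-v_2^2)\ge0$.

Let $p$ be the cubic interpolating $h(v)=(v-t)_+^3$ at $\pm v_1,\pm v_2$. The fourth divided differences of $h$ are nonnegative, so $(h-p)d\ge0$. Since $\int pd=0$, we get $\int hd\ge0$, that is, $\tilde V\preceq V$.

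It follows that $\mathcal TY\preceq Y$, and by iteration $\mathcal T^kY\preceq Y$. The fourth moments of the iterates are bounded by $\LA Y^4\RA$, so the limit gives $X\preceq Y$. By Taylor's formula,
\[
\LA h(Y)\RA-\LA h(X)\RA=\frac16\int_0^\infty h''''(t)\LA(Y-t)_+^3-(X-t)_+^3\RA dt .
\]
The kernel is nonnegative, with total mass $(\LA Y^4\RA-\mu_4)/24$. By Eq.~(\ref{moments}), this mass is the fraction in Eq.~(\ref{error}). The fraction is at most $(n-1)/(36n^4)\le3/1024$, which completes the proof of (A).

The choice $h(x)=e^{-sx}$ gives $M(-s)\le(1+s/n)^{-n}$ for $s\ge0$. Integrating against $s^{p-1}$, we find
\begin{equation}
\LA X^{-p}\RA<\infty,\qquad0<p<n .
\label{negative}
\end{equation}
In particular $K$ is finite.

\section{Expansion}
\label{expansion}

We first bound $M$ on vertical lines, by a bootstrap of the kind used in Refs.~\cite{FJ,Liu}. For $z=s+it$ with $s\ge0$, put $\omega(z)=|M(z)|/M(s)\le1$. Equation (\ref{master}) gives
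\begin{equation}
\omega(z)\le\int_0^1\omega(Tz)\,\omega(a\epsilon z)\,\rho_s(\epsilon)\,d\epsilon,\qquad\rho_s(\epsilon)=\frac{M(Ts)M(a\epsilon s)}{M(s)},
\label{omega}
\end{equation}
where $\rho_s$ is a nondecreasing probability density.

Realize $X$ as the right side of Eq.~(\ref{fixed}) and put $S=X_1+X_2\ge X$. Given $X_1,X_2$, the variable $X$ is uniform on $[\lambda X_1,X_1+aX_2]$, an interval of length $aS$. Now weight the probability by $e^{sX}/M(s)$, so that $\omega$ is the modulus of the characteristic function of $X$. The distance $y$ of $X$ from the upper endpoint then has conditional density $se^{-sy}/(1-e^{-saS})$. Its Fourier transform is at most $2(s+1/(aS))/|z|$ in modulus. The weighting decreases the mean of $1/X\ge1/S$, so $\omega(z)\le2(s+K)/|z|$.

We apply the square root of this bound to $\omega(a\epsilon z)$ in Eq.~(\ref{omega}), and use $T\ge\lambda$ and $\int\epsilon^{-1/2}\rho_s\,d\epsilon\le2$. Each application raises the decay exponent by $1/2$. Hence
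\begin{equation}
\omega(z)\le C_p\LP\frac{1+s}{|z|}\RP^p\qquad\mbox{for all }p>0 .
\label{decay}
\end{equation}

If $s\ge1$ and $S\ge1$, the conditional density is at least $s/e$ on $[0,a/s]$. It therefore contains a uniform component of mass $a/e$ on that interval. The weighted probability of $S\ge1$ is at least $\Pr(X\ge1)>0$. This gives a second bound,
\begin{equation}
\omega(z)\le1-c\min(1,t^2/s^2),\qquad s\ge1 .
\label{gap}
\end{equation}

By Eq.~(\ref{decay}), for every $s\ge0$,
\begin{equation}
f(x)=\frac1{2\pi}\int_{-\infty}^\infty M(s+it)\,e^{-(s+it)x}\,dt .
\label{inversion}
\end{equation}
Thus $f$ is smooth on the whole line and vanishes for $x\le0$, and all its derivatives decay faster than any exponential. The ratio $q=f/P$ is then also flat at $0$, with the same decay.

The polynomials $\mathcal L_k(nx)$ form an orthogonal basis of $L^2(P\,dx)$, with squared norms $\mathcal L_k(0)=O(k^{n-1})$. They are eigenfunctions, with eigenvalue $k$, of the symmetric operator $\mathcal Dq=-(xPq')'/(nP)$. The coefficients of $q$ in this basis are $\LA\mathcal L_k(nX)\RA/\mathcal L_k(0)=c_k$. Since $\mathcal D^jq\in L^2(P\,dx)$ for every $j$, integration by parts gives $c_k=O(k^{-j})$ for every $j$. The inequality $|\mathcal L_k(y)|\le\mathcal L_k(0)e^{y/2}$ (Ref.~\cite{AS}, Eq.~22.14.13) now gives the convergence stated in (B). Finally $c_1=c_2=c_3=0$, because three moments of $X$ and $Y$ agree. This proves (B). The first correction to the Gamma law has coefficient
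\[
c_4=-\frac{3(n-1)(n+8)}{(n+2)(n+3)(10n^3+30n^2+45n-4)} .
\]

\section{Tails}
\label{tails}

\subsection{Small money}

The conditional uniformity of $X$ gives $af(x)=\LA S^{-1}\mathbf 1\{\lambda X_1\le x\le X_1+aX_2\}\RA$, as in Ref.~\cite{LJC}. Fix $0<\gamma<\min(1,n-1)$. Then
\begin{equation}
(1-Cx^\gamma)\,KF(x/\lambda)\le f(x)\le KF(x/\lambda).
\label{pantograph}
\end{equation}
The upper bound, found in Ref.~\cite{LJC}, follows from $S\ge X_2$. For the lower bound, restrict to $aX_2\ge x$, use $S\le X_2+x/\lambda$, and combine Eq.~(\ref{negative}) with
\[
\frac1{X_2}-\frac{\mathbf 1\{aX_2\ge x\}}{X_2+x/\lambda}\le\frac1{X_2}\LP\frac x{a\lambda X_2}\RP^\gamma .
\]
Thus $F$ nearly solves $F'(x)=KF(x/\lambda)$, an equation studied by de Bruijn \cite{dB}. Our task is to control the error.

The lower edge $x_*$ of the support obeys $x_*\le\lambda x_*$ by Eq.~(\ref{fixed}), so $F(x)>0$ for $x>0$. Integrating Eq.~(\ref{pantograph}) over $[\sqrt\lambda\,x,x]$ gives $F(x)\ge cxF(x/\sqrt\lambda)$ for small $x$. By iteration, $\varphi(s)=M(-s)$ satisfies
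\begin{equation}
\varphi(s)\ge F(1/s)/e\ge\exp(-C\ln^2s)
\label{crude}
\end{equation}
for large $s$. We take the Laplace transform of Eq.~(\ref{pantograph}). By Eq.~(\ref{crude}) the range $x>s^{-1/2}$ is negligible, so
\begin{equation}
\varphi(s)=\frac Ks\,\varphi(\lambda s)\,[1+O(s^{-\gamma/2})].
\label{step}
\end{equation}
The errors are summable along geometric sequences. Therefore
\begin{equation}
Q(u)=\lim_{j\to\infty}\lambda^{-(u+j)(u+j+1)/2}\,\varphi(K\lambda^{-u-j})
\label{Q}
\end{equation}
exists locally uniformly, and is positive, continuous and periodic. Also $\varphi(K\lambda^{-u})\sim\lambda^{u(u+1)/2}Q(u)$ as $u\to\infty$.

To return to $f$, put $\ell=\ln(1/\lambda)$, $k=\lfloor\kappa-2\ell^{-1}\ln\kappa\rfloor$ and $y=x\lambda^{-k-1}\asymp1/\kappa$. Substituting Eq.~(\ref{pantograph}) into itself $k$ times gives
\begin{equation}
f(x)=[1+O(y^\gamma)]\,K^{k+1}\lambda^{-k(k+1)/2}\,\frac{x^k}{k!}\LA(1-X/y)_+^k\RA .
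\end{equation}
Let $\sigma=k/y\asymp\kappa^2$. The last average is at most $\varphi(\sigma)$. For $X\le yk^{-2/3}$ we have $(1-X/y)^k\ge e^{-\sigma X}e^{-k^{-1/3}}$. Larger values of $X$ contribute at most $e^{-k^{1/3}}=o(\varphi(\sigma))$ to $\varphi(\sigma)$. So the average is asymptotic to $\varphi(\sigma)$.

Now apply Eq.~(\ref{step}) $k+1$ times, starting from $s=k/x=\sigma\lambda^{-k-1}$. With Stirling's formula,
\[
f(x)\sim\frac{k^k}{k!}\,\frac kx\,\varphi(k/x)\sim\frac1x\sqrt{\frac k{2\pi}}\;e^k\,\varphi(k/x).
\]
Here $k/x=K\lambda^{-u}$ with $u=\kappa+\ell^{-1}\ln(k/\kappa)=\kappa+o(1)$. Consequently $\lambda^{u(u+1)/2}\sim e^{\kappa-k}\lambda^{\kappa(\kappa+1)/2}$, and (C) follows.

\subsection{Growth of the generating function}

We introduce
\[
D(z)=\frac{M'(z)}{M(z)},\qquad A(z)=\frac{M(az)}{az},\qquad B(s)=D(as).
\]
Functions written without an argument are taken at real $s\to\infty$. On $s\ge0$, $L$ is convex with $L(0)=0$, and $D$ increases from $D(0)=1$. In particular $L(s)\ge s$, and $L(vs)\le vL(s)$ for $0\le v\le1$.

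Equation (\ref{master}) can be written as $azM(z)=\int_{\lambda z}^zM(w)M(w-\lambda z)\,dw$. Differentiating,
\begin{equation}
D(z)=A(z)-\frac1z-\frac{\lambda M(\lambda z)}{azM(z)}-\lambda\int_0^1\frac{M(Tz)}{M(z)}\,M'(a\epsilon z)\,d\epsilon .
\label{D}
\end{equation}
For real $s$ the integral is $\int D(a\epsilon s)\rho_s\,d\epsilon\le B$, so $0\le A-D\le B+1/(as)$. Hence $B\le A(as)\le M(as)^a/(a^2s)=o(A)$, and $D\sim A\to\infty$. Since $(\ln A)'=aB-1/s\to\infty$, we also have $L=o(D)$.

By convexity, $M(as-a/B)\ge e^{-a}M(as)$. For large $s$ this gives
\begin{equation}
\frac{M(as)}a\ge sD\ge L\ge\frac{D(s-1/B)}B\ge\frac A{3B}\ge\frac{aM(as)}{3M(a^2s)} .
\label{sandwich}
\end{equation}
Thus $\ln L(s)\ge\lambda L(as)-O(1)$, so that $L(as)=o(L(s))$. Using this, with $as$ in place of $s$, in Eq.~(\ref{sandwich}), we obtain
\begin{equation}
\ln D(s)\sim\ln L(s)\sim L(as),\qquad s=D^{o(1)},\qquad B=D^{o(1)} .
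\label{tower}
\end{equation}
Dividing $s$ by $a$ therefore adds one exponential to $M$.

We need these estimates slightly off the real axis. Let
\[
\Omega=\{s+it:\ s\ge0,\ |t|\le\tau/B(s)\},\qquad0<\tau\le1/20 .
\]
This set is star-shaped about $0$. Call $w$ regular if $M(w)\ne0$ and $|D(w)-D(\mathrm{Re}\,w)|\le D(\mathrm{Re}\,w)/4$.

Suppose that $z=s+it\in\Omega$, with $s$ large, and that the whole segment $[0,z]$ is regular. Then $\mathrm{Re}[zD(vz)]\ge sD(vs)/2$ for $0\le v\le1$. Integrating in $v$,
\[
|M(Tz)/M(z)|\le e^{-[L(s)-L(Ts)]/2}\le e^{-a(1-\epsilon)L/2}.
\]
Also $|M'(a\epsilon z)|\le M'(as)=asAB$. Equations (\ref{D}) and (\ref{sandwich}) then give
\begin{equation}
|D(z)-A(z)|\le\frac1{as}+\frac{2sAB}L\le7sB^2 .
\label{complex}
\end{equation}
Since $|M(az)-M(as)|\le\tau M(as)$, we have $|A(z)-A|\le2\tau A$. Hence $|D(z)-D|\le D/5$ whenever $s\ge s_1$, with $s_1$ independent of $\tau$.

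Choose $\tau$ so small that $M\ne0$ and this last inequality also hold in the part $s\le s_1$ of $\Omega$. A zero of $M$ cannot be the endpoint of a regular segment, since $M'/M$ is bounded there. By continuity along each segment from $0$, all of $\Omega$ is regular, and Eq.~(\ref{complex}) holds in it for large $s$.

On $[a(s-1),a(s+1)]$ we have $0\le(\ln A)'\le B(s)$. So $B$ changes by at most a factor $3$ on $[s-1/B,s+1/B]$, and consequently $A$ and $D$ change there by bounded factors. The disc $|z-s|\le\tau/(3B)$ thus lies in $\Omega$. On it, $D(z)=O(D)$ and $\ln[D(z)/A(z)]=O(sB^2/D)$. Cauchy's estimates give
\begin{align}
D^{(j)}(s+it)&=O(DB^j),\qquad|t|\le\tau/(6B),\label{cauchy}\\
D'(s)/D(s)&=aD(as)+e_1(s),\label{D2}
\end{align}
where $e_1$ and each of its derivatives are bounded as $s\to\infty$. In particular $D'\sim aBD$.

\subsection{Large money}

We now apply the saddle-point method, in the manner of Hayman \cite{Hayman}, keeping track of derivatives. The first step is to show that
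\begin{equation}
\omega(s+it)\le\exp(-D^{1/5}),\qquad|t|\ge B^{-2},
\label{outer}
\end{equation}
for large $s$. Put $z=s+it$, $\eta=D^{-1/2}$, $J=\lfloor D^{1/4}\rfloor$, and
\[
\omega_j=\sup\{\omega(vz):\ 1-j\eta\le v\le1\},\qquad j\le J .
\]
For these $v$ we have $L(vs)\ge L-sD^{3/4}\ge L/2$, by Eq.~(\ref{tower}). Apply Eq.~(\ref{omega}) at the point $vz$. Where $T<1-\eta$,
\[
\rho_{vs}(\epsilon)\le M(as)\,e^{-\eta L/2}\le\exp(-D^{1/3}).
\]
Where $T\ge1-\eta$, we have $Tv\ge1-(j+1)\eta$, and Eq.~(\ref{gap}) gives $\omega(a\epsilon vz)\le1-c/(s^2B^4)$. Therefore
\[
\omega_j\le[1-c/(s^2B^4)]\,\omega_{j+1}+\exp(-D^{1/3}),\qquad j<J .
\]
Iterating $J$ times proves Eq.~(\ref{outer}), since $s^2B^4=D^{o(1)}$.

At $x=D(s)$, Eq.~(\ref{inversion}) reads
\begin{equation}
f(D)=\frac{Me^{-sD}}{\sqrt{2\pi D'}}\,I(s),\qquad I=\sqrt{\frac{D'}{2\pi}}\int\chi\,dt,\qquad\chi=\frac{M(s+it)}{M(s)}\,e^{-itD}.
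\label{I}
\end{equation}
We differentiate under the integral and then split it at $|t|=B^{-3/2}$.

Consider first $|t|>B^{-3/2}$. The geometric mean of Eqs.~(\ref{decay}) and (\ref{outer}) gives $\omega=O(D^{-p}(1+|t|)^{-p})$ for every $p$. This bound persists on discs of radius $1/D$ about $s+it$, on which $M(\mathrm{Re}\,z)\asymp M(s)$. By Cauchy's estimates and Eq.~(\ref{cauchy}), every $\partial_s^j\chi$ obeys a bound of the same form. This region is negligible.

For $|t|\le B^{-3/2}$, Eq.~(\ref{cauchy}) gives
\[
\ln\chi=-t^2\int_0^1(1-v)D'(s+ivt)\,dv=-\frac{D't^2}2\,[1+O(B^{-1/2})],
\]
and $\partial_s^j\ln\chi=O(D't^2B^j)$. Hence $\partial_s^j\chi=O(B^j(1+D't^2)^je^{-D't^2/4})$. Since $D'B^{-3}\to\infty$, we conclude that
\begin{equation}
I(s)\to1,\qquad I^{(j)}(s)=O(B^j).
\label{Ibounds}
\end{equation}
This proves Eq.~(\ref{saddle}). As $L=o(D)$ and $\ln D'=O(\ln D)$, it also gives $\ln f(x)=-x[s(x)+o(1)]$.

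It remains to describe $s(x)$. Put $s'=s(e^x)$. By Eq.~(\ref{tower}), $L(as')\sim x$, and so $\ln D(as')\sim\ln x=\ln D(s(x))$. But $(\ln\ln D)'\sim aB/L(as)\to\infty$, because $L=o(D)$. It follows that
\[
\zeta(x)=a\,s(e^x)-s(x)\to0 .
\]
With $x_0=x$ and $x_{k+1}=e^{x_k}$, define
\begin{equation}
r(x)=\lim_{k\to\infty}a^ks(x_k)=s(x)+\sum_{k\ge0}a^k\zeta(x_k).
\label{r}
\end{equation}
This function is continuous and nondecreasing, with $r-s\to0$ and $r(e^x)=r(x)/a$. It is positive for large $x$, and hence for all $x\ge1$. Iterating the scaling relation gives $a\,r(1)\le a^{\log^*x}r(x)\le r(1)$, which completes the proof of (D).

\section{Transcendence}
\label{transcendence}

We begin with analyticity. By Eq.~(\ref{decay}) there is a constant $C$ such that $|M(z)|\le\frac12C|z|^{-1/2}$ on the imaginary axis. By continuity,
\begin{equation}
|M(z)|<C|z|^{-1/2}
\label{sector}
\end{equation}
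for $0<|z|\le4C^2/(\lambda a)$ in a thin double sector about that axis. Suppose that this fails further out on some ray of the sector. At the first point of failure, Eq.~(\ref{master}) gives $|M(z)|\le2C^2(\lambda a)^{-1/2}/|z|<C|z|^{-1/2}$, a contradiction. So Eq.~(\ref{sector}) holds in the whole sector.

By Jordan's lemma, the contour in Eq.~(\ref{inversion}) can be rotated to two rays $\arg z=\pm(\pi/2-\delta)$. The integral then converges for complex $x$ with $|\arg x|<\delta$. Thus $f$ is analytic on $(0,\infty)$, and it suffices to exclude Eq.~(\ref{ade}) for large $x$.

The idea comes from the theory of Hardy fields \cite{Rosenlicht}: a differential equation of finite order can involve only finitely many scales of growth. Call a list of positive functions \emph{separated} if all tend to infinity and the logarithm of each is negligible compared with the logarithm of the preceding one. A nonzero Laurent polynomial in a separated list is asymptotic to its lexicographically leading term. It is therefore eventually nonzero.

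Define $D_1=D$ and $D_{k+1}=D_k'/D_k$. Let $\mathcal B$ be the ring of functions that, together with each of their derivatives, are bounded as $s\to\infty$. We claim that
\begin{equation}
D_k\to\infty,\qquad1/D_k\in\mathcal B,\qquad D_{k+1}(s)=aD_k(as)+e_k(s),\quad e_k\in\mathcal B .
\label{ladder}
\end{equation}
For $k=1$ this follows from Eqs.~(\ref{cauchy}) and (\ref{D2}). If it holds for $k$, write $D_{k+1}=aD_k(as)(1+\theta)$, where $\theta=e_k/[aD_k(as)]$ lies in $\mathcal B$ and tends to zero. Taking the reciprocal and the logarithmic derivative gives the claim for $k+1$.

By Eqs.~(\ref{ladder}) and (\ref{tower}), $\ln D_k\sim L(a^ks)$. Hence, for every $k$,
\begin{equation}
M,\ D_1,\ D_2,\ \dots,\ D_k,\ s\quad\mbox{is separated.}
\label{list}
\end{equation}
Since $M'=MD_1$ and $D_j'=D_jD_{j+1}$, the derivative $M^{(j)}$ equals $MD_1\cdots D_j$ plus a polynomial in $M,D_1,\dots,D_{j-1}$. This substitution is triangular. It turns any nonzero polynomial in $s,M,\dots,M^{(k)}$ into a nonzero polynomial in the list (\ref{list}). This proves (E) for $M$.

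We transfer the same scales to the density. Let $\mathcal S$ be the ring of functions of $s$ whose derivatives of every order $j\ge0$ are $O(D^\delta)$ for every $\delta>0$. Let $\mathcal N$ be the ideal for which they are $O(D^{-1+\delta})$. Both are closed under differentiation, and an element of $\mathcal S$ bounded away from zero has its reciprocal in $\mathcal S$. By Eq.~(\ref{cauchy}), $1/D\in\mathcal N$ and $D_k\in\mathcal S$ for all $k\ge2$.

Put $g(x)=-f'(x)/f(x)$. Differentiating the logarithm of Eq.~(\ref{I}) and using Eq.~(\ref{Ibounds}),
\begin{equation}
g(D(s))-s=\frac1{DD_2}\LP\frac{D_2+D_3}2-\frac{I'}I\RP\in\mathcal N .
\label{g}
\end{equation}
Now define functions of $x$ by
\[
H_1=x,\qquad H_{k+1}=\frac1{H_k}\,\frac{dH_k/dx}{dg/dx}.
\]
The ratio of derivatives is unchanged if $x=D(s)$ is replaced by $s$ as the variable, and $dg/ds\in1+\mathcal N$ by Eq.~(\ref{g}). Induction on $k$ gives $H_k-D_k\in\mathcal N$ for all $k\ge2$. Since $g\sim s$ and $\ln(1/f)\sim sx$, the list
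\begin{equation}
1/f,\ H_1,\ H_2,\ \dots,\ H_k,\ g
\label{listf}
\end{equation}
is separated.

With primes now denoting $d/dx$, we have
\[
f'=-gf,\qquad g'=\frac1{H_1H_2},\qquad H_j'=\frac{H_jH_{j+1}}{H_1H_2}.
\]
Thus $f''=fg^2-f/(H_1H_2)$. For $j\ge3$, $f^{(j)}$ is a Laurent polynomial in $f,g,H_1,\dots,H_j$ which is of first degree in $H_j$, with a nonzero monomial as coefficient. The change of variables from $(x,f,f',\dots,f^{(k)})$ to $(H_1,f,g,H_2,\dots,H_k)$ is therefore triangular and birational. A nonzero $\Phi$ becomes a nonzero Laurent polynomial in the list (\ref{listf}), and cannot vanish for large $x$. This proves (E).

\section{Conclusions and discussion}
\label{conclusions}

We have shown that any saving propensity $0<\lambda<1$ takes the equilibrium density out of the class of solutions of algebraic differential equations. The Gibbs law at $\lambda=0$, by contrast, solves $f'=-f$. The role of an exact solution is taken by the series (\ref{series}), whose coefficients are rational in $\lambda$.

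The results also explain the success of the Gamma law of Ref.~\cite{PCK}. It is the leading term of the series, the next three terms vanish, and its error in the sense of Eq.~(\ref{error}) is below $0.003$ for all $\lambda$. It nevertheless overestimates both the very poor and the very rich, by unbounded factors. At the rich end the discrepancy develops extremely slowly, since the decay rate gains only a factor $1/(1-\lambda)$ when $x$ is replaced by $e^x$. This is consistent with the remark in Ref.~\cite{PCK} that a free exponent in $\exp(-nx^c)$ is fitted close to one.

All statements refer to infinitely many agents and fixed $\lambda$. The functions $Q$ and $r$ are specified by the limits (\ref{Q}) and (\ref{r}), and we have not determined whether $Q$ is nonconstant. It also remains to find the range of $x$ over which the two tail laws apply in an economy of finite size.

\end{document}
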